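\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}

\begin{document}

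\title{Eaton's Conjecture and $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eaton's common generalization of Brauer's $k(B)$-conjecture and Olsson's conjecture is proved for all blocks of finite $p$-solvable groups, for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Eaton's conjecture (\cite{Ea}) bounds the number of characters of bounded height in a block by means of the character degrees of a defect group. Let $B$ be a $p$-block of a finite group $G$ with defect group $D$. Let $k_h(B)$ be the number of $\chi\in\Irr(B)$ of height $h$, that is, with $\chi(1)_p=p^h|G:D|_p$, and let $k_h(D)$ be the number of irreducible characters of $D$ of degree $p^h$. The conjecture asserts that
\begin{equation}\label{eaton}
\sum_{h=0}^n k_h(B)\le \sum_{h=0}^n p^{2h}k_h(D)\qquad\text{for all } n\ge 0 .
\end{equation}
For $n=0$ this is Olsson's conjecture $k_0(B)\le |D:D'|$, and for large $n$ it is Brauer's $k(B)$-conjecture $k(B)\le |D|$. It has been checked for several families of blocks and of defect groups (see \cite{Ea} and \cite{Sa}). For $p$-solvable groups, the two extreme cases are consequences of the $k(GV)$-theorem (\cite{GMRS}), by work of Nagao (\cite{Na}) and K\"ulshammer (\cite{Ku}). As far as we know, the inequalities in between have remained open even for solvable groups. (A different strengthening of the $k(B)$-conjecture for these groups was proposed by Robinson in \cite{Ro}.)

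\begin{thmA}
Let $p$ be any prime, and let $B$ be a $p$-block of a finite $p$-solvable group with defect group $D$. Then {\rm(\ref{eaton})} holds.
\end{thmA}

We start from the idea with which Navarro (\cite{N3}) proved the Eaton--Moret\'o conjecture (\cite{EM}) for principal blocks of $p$-solvable groups. (See \cite{LWZZ} and \cite{AGNS} for recent extensions of his theorem.) The idea is that, by the relative Glauberman correspondence, the action of a $p$-group on the characters over a normal $p'$-section is controlled by its fixed points on that section. Navarro compares two $p$-subgroups with the same fixed points in order to produce one character of small height. We compare all $p$-subgroups at once, in order to count such characters.

\medskip

In this way, the $k(GV)$-theorem bounds the number of characters that are fixed by a given $p$-subgroup. Heights, however, depend on exact inertia groups, and upper bounds cannot be subtracted from one another. We therefore need the following equivariant result.

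\begin{thmB}
Let a $p$-group $X$ act on a $p'$-group $K$, and let $W$ be a finite $\FF_p[KX]$-module on which $K$ acts faithfully. Then the number of regular orbits of $X$ on the conjugacy classes of $WK$ is at most the number of vectors of $W$ whose stabilizer in $X$ is trivial.
\end{thmB}

For $X=1$ this is the $k(GV)$-theorem, which we use and do not reprove. Theorem B is harder for $p=2$, because then $X$ may be faithful on $K$ and still have no regular orbit on $W$.

\section{Preliminaries}

For characters and blocks we use the notation of \cite{Is} and \cite{N1}. All groups and modules are finite. If a group $X$ acts on a set $\Omega$, then $X_\omega$ is the stabilizer of $\omega\in\Omega$ and $\Omega^X$ is the set of fixed points. We call $\omega$ {\sl regular} if $X_\omega=1$, and $\reg_X(\Omega)$ is the number of regular points. Recall that two $X$-sets are isomorphic if every subgroup of $X$ fixes the same number of points in both.

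From now on, $X$ is a $p$-group acting on a $p'$-group $K$, and $KX$ is the semidirect product. Suppose that $KX$ acts on $\Omega$. By Glauberman's lemma (13.8 and 13.9 of \cite{Is}), if $Q\le X$ stabilizes a $K$-orbit, then the fixed points of $Q$ in it form a single $\cent KQ$-orbit. In particular, every $K$-orbit contains a point $\omega$ such that $X_\omega$ is the full stabilizer of that orbit in $X$. We call such a point {\sl well placed}.

Let $I_K(\Omega)$ be the $X$-set of $K$-orbits on the pairs $(\omega,k)$ with $\omega\in\Omega$ and $k\in K_\omega$. Glauberman's lemma gives a natural identification
\begin{equation}\label{fix}
I_K(\Omega)^Q=I_{\cent KQ}(\Omega^Q)\qquad (Q\le X).
\end{equation}
If $W$ is an $\FF_p[KX]$-module, then $(w,k)\mapsto wk$ identifies $I_K(W)$ with the set of classes of $WK$. If $W$ is irreducible, then its $K$-homogeneous components are irreducible $K$-modules. Indeed, the number of irreducible $K$-submodules of a component is $1$ modulo $p$, so the stabilizer in $X$ of the component fixes one of them.

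\begin{thm}\label{quoted}
\begin{enumerate}
\item If $K$ acts faithfully on an $\FF_p$-space $W$, then $|I_K(W)|\le |W|$.
\item If a nilpotent group $Y$ acts faithfully and completely reducibly on a vector space $T\ne0$, then $|Y|\le |T|^{8/5}/2$.
\item A group acting faithfully and coprimely on a quasisimple group is cyclic.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is the $k(GV)$-theorem \cite{GMRS}. Part (ii) is due to Wolf (Theorem 3.3 of \cite{MW}). Part (iii) is a standard consequence of the classification of finite simple groups (see \cite{GLS}).
\end{proof}

\begin{lem}\label{critical}
If $X$ is faithful on $K$, then it is faithful on some $X$-invariant subgroup $R\le K$ such that $R/\zent R$ is abelian of squarefree exponent. If $K$ is solvable, then $R$ can be chosen characteristic in $K$.
\end{lem}

\begin{proof}
By coprime action, $X$ is faithful on $\mathbf F^*(K)$. Choose a component $L$ in each $X$-orbit of components of $K$. As $\norm XL/\cent XL$ is a cyclic $p$-group, it is faithful on some invariant Sylow subgroup $R_L\ne1$ of $L$, and $R_L$ is not central in $L$. The $X$-conjugates of the $R_L$ generate, together with $\mathbf F(K)$, a nilpotent group on which $X$ is faithful. Let $R$ be the product of Thompson critical subgroups of its Sylow subgroups (Theorem 5.3.11 of \cite{Go}).
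\end{proof}

We say that $(H,L,P,V)$ is a {\sl coprime configuration} if $H=LP$, the subgroups $L$ and $V=L\cap P$ are normal in $H$, $L/V$ is a $p'$-group and $P/V$ is a $p$-group.

\begin{thm}\label{relg}
Let $(H,L,P,V)$ be a coprime configuration, and let $\mu\in\Irr(V)$ be $H$-invariant. If $V\le Q\le P$ and $C/V=\cent{L/V}Q$, then $Q$ fixes exactly $|\Irr(C|\mu)|$ characters in $\Irr(L|\mu)$.
\end{thm}

\begin{proof}
Apply the relative Glauberman correspondence (\cite{NTV}; see Theorem 2.3 of \cite{N3}) to a Sylow $p$-subgroup of $Q$. It is a bijection $\xi\mapsto\xi^*$ from the $Q$-invariant characters in $\Irr(L)$ onto those in $\Irr(C)$, and $\xi^*$ lies under $\xi$. Hence $\xi$ lies over $\mu$ if and only if $\xi^*$ does. By a lemma of Wolf (Lemma 2.1 of \cite{N3}), every character in $\Irr(C|\mu)$ is $Q$-invariant.
\end{proof}

The next lemma is the form in which we use Navarro's idea.

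\begin{lem}\label{embed}
Let $(H,L,P,V)$ be a coprime configuration, and let $M\subseteq\Irr(V)$ be $H$-invariant. There is a $P$-equivariant injection $\Irr(L|M)\to I_{L/V}(M)$ which sends each $\xi$ to the orbit of a pair $(\mu,k)$ with $\mu$ under $\xi$.
\end{lem}

\begin{proof}
Using well placed representatives and the Clifford correspondence, we may assume that $M=\{\mu\}$. Write $K=L/V$. For $k\in K$, the commutator form associated with $\mu$ gives a linear character $\lambda_k=\langle\!\langle k,\cdot\,\rangle\!\rangle_\mu$ of $\cent Kk$, and $k$ is called good if $\lambda_k=1$. By Gallagher's count (see Chapter 5 of \cite{N2}), $|\Irr(L|\mu)|$ is the number of good classes of $K$.

Let $V\le Q\le P$ and $C/V=\cent KQ$. If $k\in C/V$, then $\lambda_k$ is $Q$-invariant, so it is trivial on $[\cent Kk,Q]$. By coprime action, $k$ is good in $K$ if and only if it is good in $C/V$. Hence, by (\ref{fix}), $Q$ fixes exactly $|\Irr(C|\mu)|$ good classes of $K$. By Theorem \ref{relg}, the $P$-set $\Irr(L|\mu)$ is isomorphic to the set of good classes of $K$.
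\end{proof}

The {\sl defect} $d(\chi)$ of $\chi\in\Irr(G)$ is defined by $p^{d(\chi)}=|G|_p/\chi(1)_p$. It is preserved by irreducible induction. We fix an integer $d$. If $Q/N$ is a $p$-group and $\theta\in\Irr(N)$ is $Q$-invariant, we write
$$\wt(Q,\theta)=\sum_{\beta\in\Irr(Q|\theta),\ d(\beta)\ge d}\bigl(\beta(1)/\theta(1)\bigr)^2 .$$

\begin{lem}\label{weights}
\begin{enumerate}
\item If $P/N$ is a $p$-group, $\theta\in\Irr(N)$ is $P$-invariant and $N\le Q\le P$, then $|P:Q|\wt(Q,\theta)\le\wt(P,\theta)$.
\item If $P/N$ is a $p$-group, $N\le V\nor P$, and $\Theta\subseteq\Irr(N)$ is a $P$-invariant $V$-orbit, then
$$\sum_{\theta\in\Theta}\wt(P_\theta,\theta)=\sum_{\mu\in\Irr(V|\Theta)}[\mu_N,\mu_N]\,|P:P_\mu|\,\wt(P_\mu,\mu).$$
\item If $(H,L,P,V)$ is a coprime configuration, $\xi\in\Irr(L)$ and $\mu\in\Irr(V)$ are $P$-invariant, and $\xi$ lies over $\mu$, then $\wt(H,\xi)=\wt(P,\mu)$.
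\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\beta\in\Irr(Q|\theta)$ and let $\gamma$ be an irreducible constituent of $\beta^P$. Then $\gamma(1)/\theta(1)\le|P:Q|\beta(1)/\theta(1)$, and both sides are powers of $p$. So $d(\gamma)\ge d(\beta)$. Hence $\sum_{d(\beta)\ge d}(\beta(1)/\theta(1))\beta^P$ is a summand of $\theta^P$ whose constituents all have defect at least $d$. Now compare degrees.

(ii) Let $\theta\in\Theta$ and $t=|\Theta|=|P:P_\theta|$. Induction maps $\Irr(P_\theta|\theta)$ bijectively onto $\Irr(P|\theta)$. It does the same for the disjoint union of the sets $\Irr(P_\mu|\mu)$, where $\mu$ runs over representatives of the $P$-orbits on $\Irr(V|\Theta)$. Suppose that $\beta\in\Irr(P_\theta|\theta)$ corresponds to $\gamma\in\Irr(P_\mu|\mu)$, and let $e=[\mu_N,\theta]$. Then $d(\beta)=d(\gamma)$ and $\beta(1)/\theta(1)=e|P:P_\mu|\gamma(1)/\mu(1)$. Since $[\mu_N,\mu_N]=e^2t$, the formula follows.

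(iii) We have that $e=[\xi_V,\mu]$ and $\xi(1)/\mu(1)$ divide $|L:V|$. Take a projective representation of $H$ associated with $\xi$, and restrict it to $P$ on the $\mu$-isotypic subspace. The result is the tensor product of a projective representation associated with $\mu$ and a projective representation of $P/V$ of degree $e$. As $p\nmid e$, the factor set of the latter is a coboundary. So $\xi$ and $\mu$ define the same cohomology class on $H/L\cong P/V$. Hence there is a bijection $\beta\mapsto\gamma$ from $\Irr(H|\xi)$ onto $\Irr(P|\mu)$ with $\beta(1)/\xi(1)=\gamma(1)/\mu(1)$, and it preserves defects.
\end{proof}

\section{Regular orbits}

The existence of regular orbits in the situations below has been studied by several authors (see \cite{Es} and \cite{Y}). We also need to know how many there are, so we give complete proofs. The methods, namely colourings of blocks and estimates of Hall--Higman type (\cite{HH}), are classical.

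Suppose that $X$ acts on $\Omega$, and let $\bar X$ be the induced permutation group. We say that $X$ is {\sl dense} on $\Omega$ if $\reg_Y(\Omega)\ge|\Omega|/|Y|$ for every $Y\le\bar X$. This holds if at least half of the points are $\bar X$-regular. We say that $X$ is {\sl ample} on $\Omega$ if, in addition, $\bar X$ has at least $\rho$ regular orbits, where $\rho=3$ if $p=2$ and $\rho=2$ otherwise. Both properties pass to subgroups. They also pass to a module from any quotient on which $\bar X$ is faithful.

\begin{lem}\label{product}
Suppose that $X$ acts on $\Omega=\Omega_1\times\cdots\times\Omega_m$, permuting the factors.
\begin{enumerate}
\item If $X$ stabilizes each factor and is dense on it, then $X$ is dense on $\Omega$.
\item If each $\norm X{\Omega_i}$ is ample on $\Omega_i$, then $X$ is ample on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is faithful. In (i), let $Y\le X$, and let $Y_i$ be the group induced on $\Omega_i$ by the kernel of $Y$ on $\Omega_1\times\cdots\times\Omega_{i-1}$. Then $|Y|=\prod|Y_i|$, and a tuple whose $i$th entry is $Y_i$-regular for every $i$ is $Y$-regular. This proves (i).

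We prove (ii) by induction on $m$. If $X$ is intransitive on the factors, use (i) and the fact that a tuple of regular points is regular. So let $X$ be transitive and $m>1$. Let $M$ be a maximal subgroup of $X$ containing $\norm X{\Omega_1}$. The $M$-orbits on the factors give $\Omega=\Delta_1\times\cdots\times\Delta_p$, and $M$ is ample on each $\Delta_i$. Define the colour of $\delta\in\Delta_i$ to be its $X$-orbit in the disjoint union of the $\Delta_j$. The points of $\Delta_i$ of one colour form an $M$-orbit. If a tuple is fixed by an element outside $M$, then all its entries have the same colour. Using $\rho$ colours that come from regular $M$-orbits, we obtain at least $(\rho^p-\rho)/p\ge\rho$ regular $X$-orbits.

By (i), $M$ is dense on $\Omega$. Let $Y\le X$ with $Y\not\le M$. Choose tuples $(\delta_1,\dots,\delta_p)$ for $Y\cap M$ as in (i), but require that $\delta_2$ and $\delta_1$ have different colours. This excludes one $M$-orbit on $\Delta_2$. Some regular $M$-orbit is not excluded, and all its points are admissible, so at least half of the choices remain. We obtain at least $|\Omega|/(2|Y\cap M|)\ge|\Omega|/|Y|$ points that are $Y$-regular.
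\end{proof}

Suppose that $KX$ acts faithfully on the $\FF_p$-space $W$ and that $K$ is irreducible on $W$. We call the action {\sl exceptional} if $p=2$ and one of the following holds.
\begin{itemize}
\item[(E1)] $|W|=4$, $|K|=3$ and $|X|=2$.
\item[(E2)] $|W|=64$, $K$ is extraspecial of order $27$ and exponent $3$, and $X$ is semidihedral of order $16$ and faithful on $K/\zent K$.
\end{itemize}

\begin{lem}\label{nilp}
Suppose that $KX$ is faithful on $W$, that $K$ is irreducible on $W$, that $|W|>2$, and that $K/\zent K$ is abelian of squarefree exponent. Then at least half of the vectors of $W$ are $X$-regular, and $X$ is ample on $W$ unless the action is exceptional.
\end{lem}

\begin{proof}
We may assume that $X\ne1$. Write $F=\End_K(W)$, $|F|=p^a$, $e=\dim_FW$, $Z=\zent K$ and $T=K/Z$. Since $K$ has class at most $2$, the group $Z$ generates $F$, and a transversal for $Z$ in $K$ is an $F$-basis of $\End_F(W)$. So $|T|=e^2$. The commutator map makes each Sylow subgroup of $T$ a symplectic space, and every prime divisor of $e$ divides $p^a-1$. The subgroup $X_0=\cent XZ$ consists of the $F$-linear elements of $X$. It acts faithfully and symplectically on $T$, and $X/X_0$ is cyclic of order dividing $a$. If $e>1$, then $|X_0|\le e^{16/5}/2$ by Theorem \ref{quoted}(ii).

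Let $s\in X$ have order $p$. If $s\notin X_0$, then $\dim_{\FF_p}\cent Ws=ae/p$ by Galois descent. Let $s\in X_0$, and write $|[T,s]|=u^2$, so that $u>1$. The orthogonal decomposition $T=[T,s]\times\cent Ts$ gives $W=W'\otimes_FW''$ with $\dim_FW'=u$ and $s=s'\otimes1$. Now $\End_F(W')$ is a direct sum of $u^2$ lines permuted by $s'$, exactly one of which is fixed. If $c_l$ is the number of Jordan blocks of $s'$ of size at least $l$, it follows that
$$\sum_{l=1}^pc_l=u\qquad\text{and}\qquad\sum_{l=1}^pc_l^2=1+\frac{u^2-1}p .$$
Hence $\sum(c_l-u/p)^2<1$, and $c_1=\lceil u/p\rceil$. So the $\FF_p$-codimension of $\cent Ws$ is at least $ae/2$ if $p$ is odd or $s\notin X_0$. It is at least $ae/3$ in any case, because $u$ is odd when $p=2$.

Suppose that $p$ is odd. If $e=1$, then $X$ is cyclic and the non-regular vectors form a proper subspace. If $e>1$, we claim that $|X_0|\le3^{e/2}$. It suffices to show that $|\Sp_{2n}(r)|_p\le3^{r^n/2}$ for primes $r\ne p$. For $n=1$ the left side is at most $r+1$. For $r^n=4,8,9$ it is at most $9,81,5$, and for $r^n\ge16$ we use Theorem \ref{quoted}(ii). Since $X$ has fewer than $|X|/2$ subgroups of order $p$, the proportion of non-regular vectors is at most $a3^{e/2}3^{-ae/2}/2\le1/2$. Finally, a regular vector $w$ is not $X$-conjugate to $-w$. So $X$ is ample.

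Suppose that $p=2$. If $e=1$, there are $2^a-2^{a/2}$ regular vectors. They form at least three orbits unless $a=2$, which is (E1). Let $e>1$. The involutions outside $X_0$ lie in one coset of $X_0$. So if $X_0$ has $\iota$ involutions, then the proportion of non-regular vectors is at most
$$\epsilon=\iota\,2^{-ae/3}+|X_0|\,2^{-ae/2}.$$
For small $e$ we have the following bounds.
$$\begin{array}{c|cccc}
e&3&5&7&9\\ \hline
\text{lower bound for } a&2&4&3&2\\
\text{overgroup of } X_0&Q_8&Q_8&Q_{16}&Q_8\wr C_2\\
\text{upper bound for }\iota&1&1&1&11
\end{array}$$
Since $a$ is even when $e=3$, we get $\epsilon\le1/2$ for $e\le 9$, unless $(e,a)=(3,2)$. If $e\ge11$, then $a\ge4$ or $e\ge27$, and $\epsilon\le e^{16/5}2^{-ae/3}\le1/2$. In all these cases $|W|\ge6a|X_0|\ge6|X|$, so $X$ is ample.

Finally, let $(e,a)=(3,2)$. Then $|K|=27$ and $X$ is faithful on $T$. So $X$ lies in a Sylow $2$-subgroup of $\GL_2(3)$, which is semidihedral of order $16$. Its involutions are $z=-1$ and four conjugate reflections. If $X$ is cyclic, at least half of the vectors are regular. Otherwise $z\in X$, and $z$ fixes $16$ vectors. A reflection in $X$ is not $F$-linear, so it fixes $8$ vectors, $4$ of which are fixed by $z$. Thus there are at least $32$ regular vectors in any case, and $X$ is ample unless $|X|=16$. If $|X|=16$, then $X$ is transitive on $T\setminus\{1\}$, so $K$ has exponent $3$ and we have (E2).
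\end{proof}

\begin{pro}\label{odd}
Let $p$ be odd. If $X$ is faithful on $K$, and $K$ is faithful on the $\FF_p[KX]$-module $W$, then $X$ is dense on $W$.
\end{pro}

\begin{proof}
We may replace $K$ by the subgroup $R$ of Lemma \ref{critical}. If $K_0$ is the kernel of $K$ on $W/{\rm rad}(W)$, then $[W,K_0]$ is a direct summand of $W$ inside the radical, so $K_0=1$. Hence we may assume that $W$ is completely reducible. Then $W$ is a direct sum of irreducible $K$-modules permuted by $X$, and we apply Lemmas \ref{nilp} and \ref{product}(ii).
\end{proof}

\begin{pro}\label{even}
Let $p=2$. Suppose that $KX$ is faithful on $W$, that $K$ is irreducible on $W$, and that $|W|>2$. Then $X$ is ample on $W$ unless the action is exceptional.
\end{pro}

\begin{proof}
We use induction on $|W|$, and we may assume that $X\ne1$. Note that $X$ is faithful on $K$, and that $K$ is solvable by the Feit--Thompson theorem.

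Suppose that $KX$ is primitive on $W$. Choose $R$ characteristic in $K$ as in Lemma \ref{critical}, so that $W$ is $R$-homogeneous. An irreducible $RX$-quotient $\bar W$ of $W$ is irreducible for $R$ and faithful for $RX$. By Lemma \ref{nilp}, at least half of its vectors are regular. If $\bar W\ne W$, then a regular orbit on $\bar W$ lifts to at least four regular orbits on $W$, and $X$ is ample. So we may assume that $\bar W=W$ and that the action of $RX$ is exceptional. In case (E1), clearly $K=R$. In case (E2), we have $\cent KR=\zent R$. So $K/R$ is a subgroup of odd order of $\GL_2(3)$ normalized by a Sylow $2$-subgroup, and again $K=R$.

Suppose now that $W=U_1\oplus\cdots\oplus U_t$, where $t>1$ and $KX$ permutes the blocks $U_i$ primitively. Then $K$ is transitive on the blocks, $t=r^n$ is an odd prime power, and we may assume that $X$ stabilizes $U_1$. Also, $\norm K{U_1}$ is irreducible on $U_1$, and $|U_1|>2$ because $K$ fixes no non-zero vector. Each $\norm X{U_i}$ is conjugate to a subgroup of $X$ by an element taking $U_i$ to $U_1$. By induction and Lemma \ref{product}(ii), we may assume that the action induced on $U_1$ is exceptional. Let $b=\dim U_1\in\{2,6\}$.

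Let $N$ be the kernel of $X$ on the blocks. Then $X/N\le\GL_n(r)$, so $|X:N|\le t^{8/5}/2$. Since $K=[K,N]\cent KN$, the group $\cent KN$ is transitive on the blocks. So the $U_i$ are isomorphic $N$-modules, and $|N|\le2$ if $b=2$, while $|N|\le16$ if $b=6$. An involution in $N$ has a fixed space of codimension at least $b/3$ in each block. An involution outside $N$ moves at least $2t/3$ blocks. So every involution of $X$ has a fixed space of codimension at least $bt/3$ in $W$, and the proportion of non-regular vectors is at most $(|X|-1)2^{-\lceil bt/3\rceil}$.

As $|X|$ is a power of $2$, this number is less than $1/2$ unless $(b,t)=(2,3)$. (For $b=2$ and $t=5,7,9$, it is at most $7/16$, $15/32$, $31/64$. For $(b,t)=(6,3)$, it is at most $31/64$.) If $(b,t)=(2,3)$, then $X$ is cyclic, or it is a four-group whose involutions have fixed spaces of codimensions $2$, $3$ and $3$. So at least half of the vectors are always regular. Since $|W|\ge6|X|$, we are done.
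\end{proof}

Case (E2) needs one more lemma. Let $S$, $U$ and $T$ stand for $X$, $W$ and $K/\zent K$ in (E2). We have seen that $S$ has $32$ regular vectors in $U$, that the proper subgroups of $S$ are ample on $U$, and that $S$ is faithful and irreducible on $T$.

\begin{lem}\label{tower}
Let $Y$ be a $2$-subgroup of $S\wr\Sym(m)$, acting on $U^m$ and on $T^m$.
\begin{enumerate}
\item If $Y$ is transitive on the $m$ coordinates and $T^m$ is a reducible $Y$-module, then $Y$ is ample on $U^m$.
\item If $T^m$ is the direct sum of two isomorphic $Y$-modules, then $Y$ is dense on $U^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $w\in U^m$ {\sl plain} for $Y$ if every element of $Y_w$ that fixes a coordinate acts trivially on the corresponding copy of $U$. In this case $Y_w$ embeds in $\Sym(m)$, so $|Y_w|\le2^{m-1}$. Also, as a $Y_w$-module, $T^m$ is the sum of two copies of the permutation module. We first show that, for every $Y$,
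\begin{equation}\label{plain}
\sum_{w\ {\rm plain}}|Y:Y_w|\ge|U^m| .
\end{equation}
This is clear for $m=1$. If $m>1$, then $Y$ has an intransitive subgroup $Y_0$ of index at most $2$ that contains the stabilizers of all the coordinates. Split the coordinates into two non-empty $Y_0$-invariant sets, and write $U^m=W'\oplus W''$ accordingly. If $w'\in W'$ is plain for the action of $Y_0$, and $w''\in W''$ is plain for the action of $(Y_0)_{w'}$, then $w=(w',w'')$ is plain for $Y$. Moreover, $|Y:Y_w|\ge|Y_0:(Y_0)_{w'}|\,|(Y_0)_{w'}:(Y_0)_w|$. So (\ref{plain}) follows by induction.

We now prove (i) and (ii) together by induction on $m$, starting with the following observation.

\smallskip\noindent
$(*)$ {\sl Let $l<m$. Suppose that a $2$-subgroup $J$ of $(S\wr\Sym(l))^2$ acts on $W'\oplus W''=U^l\oplus U^l$, and that the corresponding $J$-modules $T'$ and $T''$ are isomorphic. If $w'\in W'$ is plain for $J$, then $(w',w'')$ is regular for at least $|W''|/|J_{w'}|$ vectors $w''$. Moreover, $J$ is dense on $W'\oplus W''$.}
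\smallskip

Indeed, $J$ has the same kernel on $W'$, $T'$, $T''$ and $W''$, so it is faithful on each of them. The first assertion is (ii) for $J_{w'}$ acting on $W''$. The second follows by summing over $w'$ with (\ref{plain}), since the hypothesis passes to subgroups of $J$.

(i) If $m=1$, then $Y<S$ and we are done. Otherwise $m=2l$. A subgroup $M$ of index $2$ containing the stabilizer of a coordinate has two orbits, which give $U^m=W'\oplus W''$ and $T^m=T'\oplus T''$. If $T'$ is a reducible $M$-module, we apply induction and Lemma \ref{product}(ii). So let $T'$ and $T''$ be irreducible. They are isomorphic, because $T^m$ is reducible for $Y$. By $(*)$, $M$ is dense on $U^m$. Also $|M|\le16^l2^{l-1}$, since $M$ is faithful on $W'$.

Let $Y_1\le Y$ with $Y_1\not\le M$, and let $J=Y_1\cap M$. For each $w'$ plain for $J$, the number of vectors $w''$ provided by $(*)$ is at least $64^l/2^{l-1}\ge4|M|$. At most $|M|$ of them are $Y$-conjugate to $w'$. For all the others, $(w',w'')$ is $Y_1$-regular. By (\ref{plain}), we get $\reg_{Y_1}(U^m)\ge\frac34|U^m|/|J|\ge|U^m|/|Y_1|$. For $Y_1=Y$ there are at least $32^l$ plain vectors $w'$, so $\reg_Y(U^m)\ge32^l\cdot3|M|\ge3|Y|$.

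(ii) Write $U^m=\bigoplus W_j$ and $T^m=\bigoplus T_j$, according to the $Y$-orbits on the coordinates. If $T_j$ is reducible, then $Y$ is dense on $W_j$ by (i). If $T_j$ is irreducible, then by hypothesis it is a constituent of some $T_i$ with $i\ne j$. If $T_i$ can be chosen reducible, then the kernel of $Y$ on $W_i$ acts trivially on $W_j$, and we discard $W_j$. Among the remaining irreducible $T_j$, we keep exactly two of each isomorphism type. By $(*)$, $Y$ is dense on the sum of the two corresponding $W_j$. As $Y$ is faithful on the sum of all the $W_j$ that we have kept, Lemma \ref{product}(i) completes the proof.
\end{proof}

\section{Proof of Theorem B}

In our notation, Theorem B says that
\begin{equation}\label{B}
\reg_X(I_K(W))\le|X|\reg_X(W)
\end{equation}
whenever $K$ is faithful on $W$. We first record two formal consequences. For $Q\le X$, let $n_Q(\Omega)$ be the number of points of $\Omega$ whose stabilizer in $X$ is exactly $Q$. Since $X$ is a $p$-group, these are the regular points of $\norm XQ/Q$ on $\Omega^Q$.

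\begin{lem}\label{formal}
Suppose that $K$ is faithful on the $\FF_p[KX]$-module $W$, and that Theorem B holds for all groups and all modules of order at most $|W|$.
\begin{enumerate}
\item For every $Q\le X$, we have $n_Q(I_K(W))\le|X:Q|\,n_Q(W)$.
\item If $W\rtimes KX$ acts on a set $\Omega$ and $W$ acts freely, then $\reg_X(I_K(\Omega))\le|X|\reg_X(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Thompson's $A\times B$ lemma (Theorem 5.3.4 of \cite{Go}), $\cent KQ$ is faithful on $W^Q$. So (i) follows from (\ref{fix}) and from (\ref{B}) for $\norm XQ/Q$.

For (ii), consider a $KX$-map $\Omega\to\Delta$ with fibres $\Omega_\delta$. If $\delta$ runs over well placed representatives of the $KX$-orbits on $\Delta$, then
\begin{align*}
\reg_X(I_K(\Omega))&=\sum_\delta|X:X_\delta|\reg_{X_\delta}(I_{K_\delta}(\Omega_\delta)),\\
\reg_X(\Omega)&\ge\sum_\delta|X:X_\delta|\reg_{X_\delta}(\Omega_\delta).
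\end{align*}
So it is enough to prove the inequality for each $K_\delta X_\delta$ acting on $\Omega_\delta$. Taking $\Delta=\Omega/W$, we may assume that $W$ is transitive on $\Omega$. Then $K$ fixes a point of $\Omega$, by Glauberman's lemma. Now take $\Delta=\Omega/[W,K]$. The group $K$ acts trivially on $\Delta$ and fixes exactly one point of each fibre. This point is also fixed by $X_\delta$. So $\Omega_\delta\cong[W,K]$ as $KX_\delta$-sets, and (\ref{B}) applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
We prove (\ref{B}) by induction on $|W|$, the case $W=0$ being trivial. If $K_0$ is the kernel of $K$ on the socle of $W$, then the submodule $[W,K_0]$ meets the socle trivially, so $K_0=1$. By Lemma \ref{formal}(ii), with the socle acting on $W$ by translations, we may assume that $W$ is completely reducible.

Suppose that $W=W_1\oplus W_2$ with both summands non-zero. We adapt Nagao's argument. The group $K_0=\cent K{W_1}$ is faithful on $W_2$. Consider the natural map $I_K(W)\to I_{K/K_0}(W_1)$. Let $c\in I_{K/K_0}(W_1)$ have stabilizer $Q$ in $X$. We can represent $c$ by a pair $(w_1,gK_0)$ such that $Q$ fixes $w_1$ and $g$. The fibre over $c$ is a $Q$-equivariant image of the set $\Sigma$ of $K_0$-orbits on the pairs $(w_2,k)$, where $w_2\in W_2$ and $k\in gK_0$ fixes $w_2$.

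Now $|\Sigma|$ is the number of fixed points of $g$ on $I_{K_0}(W_2)$. Indeed, either number multiplied by $|K_0|$ counts the triples $(w_2,h,k)$ in which $h\in K_0$ and $k\in gK_0$ commute and fix $w_2$. By Glauberman's lemma, the same count applies to the fixed points of each subgroup of $Q$. So $\Sigma$ is isomorphic to a $Q$-subset of $I_{K_0}(W_2)$. By induction, the fibre over $c$ has at most $|Q|\reg_Q(W_2)$ regular points. Using Lemma \ref{formal}(i) for $W_1$, we obtain
$$\reg_X(I_K(W))\le\sum_{Q\le X}|X:Q|\,n_Q(W_1)\,|Q|\reg_Q(W_2)=|X|\reg_X(W).$$

So we may assume that $W$ is irreducible. Then $\cent XK$ acts trivially on $W$ and on $I_K(W)$, and we may assume that $\cent XK=1$. Thus $KX$ is faithful on $W$. If $X$ is dense on $W$, then $|I_K(W)|\le|W|\le|X|\reg_X(W)$ by Theorem \ref{quoted}(i), and we are done. Hence $X\ne1$, and $p=2$ by Proposition \ref{odd}. Write $W=U_1\oplus\cdots\oplus U_m$, where the $U_i$ are irreducible $K$-modules permuted transitively by $X$. As $K\ne1$, we have $|U_1|>2$. By Proposition \ref{even} and Lemma \ref{product}(ii), we may assume that the action induced by $K\norm X{U_1}$ on $U_1$ is exceptional.

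Suppose that it is (E1). Then $\norm X{U_1}$ fixes a non-zero vector of $U_1$, and the $X$-orbit of this vector meets each $U_i$ once. Taking this orbit as a basis, we identify $W$ with $\FF_4^m$ and $K$ with a subgroup of $(\FF_4^\times)^m$. On both, $X$ acts by permuting the coordinates and applying the field automorphism to some of them.

Let $\nu(w)$ be the number of coordinates of $w$ outside $\FF_2$. Call a pair $(w,k)$ with $k\in K_w$ {\sl reduced} if $\nu(w)$ is minimal in the $K$-orbit of $w$. The reduced pairs form an $X$-set that maps onto $I_K(W)$. Let $J(k)=\{i\mid k_i\ne1\}$, and note that $w_i=0$ for $i\in J(k)$. Define $\varphi(w,k)\in W$ to have $i$th coordinate $k_i$ if $i\in J(k)$, and $w_i$ otherwise. Then $\varphi$ is $X$-equivariant.

Suppose that $\varphi(w,k)=\varphi(w',k')$ for two reduced pairs. For $i\in J(k')\setminus J(k)$ we have $w_i=k'_i$. Hence
$$\nu(wk'^{-1})=\nu(w)-|J(k')\setminus J(k)| .$$
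So $J(k')\subseteq J(k)$, and equality holds by symmetry. It follows that $(w,k)=(w',k')$. Thus $\varphi$ is injective on reduced pairs, and $\reg_X(I_K(W))\le\reg_X(W)$.

Finally, suppose that the action is (E2), and let $E$ be the group induced by $K$ on $U=U_1$. In the notation of Lemma \ref{tower}, we have $W=U^m$, $K\le E^m$ and $X\le S\wr\Sym(m)$. By that lemma, we may assume that $X$ is irreducible on $T^m=E^m/\Phi(E^m)$. Then $K$ maps onto $T^m$, so $K=E^m$ and $I_K(W)=I_E(U)^m$. It now suffices to find an $S$-equivariant surjection $U\to I_E(U)$. Such a map gives an $X$-equivariant surjection $W\to I_K(W)$, and so $\reg_X(I_K(W))\le\reg_X(W)$.

We list the $S$-orbits on $I_E(U)$. The pairs $(0,k)$ with $1\ne k\in\zent E$ give one orbit of size $2$. The group $S$ is transitive on the eight non-central classes of $E$, with stabilizers generated by reflections. A non-central $k\in E$ fixes four vectors, on which $\cent Ek$ has two orbits. This gives two $S$-orbits of size $8$. The pairs $(w,1)$ give the $E$-orbits on $U$. These are $\{0\}$, four orbits of size $9$ permuted transitively by $S$, and one orbit of size $27$. So the $S$-orbits on $I_E(U)$ have sizes $1,1,2,4,8,8$.

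On the other hand, by the proof of Lemma \ref{nilp}, $U$ consists of two regular $S$-orbits, two orbits of size $8$ whose stabilizers are generated by reflections, and the $16$ vectors fixed by $z$. We map the regular orbits onto the orbits of sizes $2$ and $4$, and the orbits of size $8$ onto those of size $8$. We send $0$ to one fixed point, and the remaining vectors to the other. This is the required surjection.
\end{proof}

\section{Proof of Theorem A}

The next result allows us to remove a $p'$-section lying just above an abelian $p$-section.

\begin{pro}\label{step}
Let $(H,L,P,V)$ be a coprime configuration. Let $N\nor H$ with $N\le V$, and suppose that $V/N$ is an elementary abelian $p$-group on which $L/V$ acts faithfully. If $\Theta\subseteq\Irr(N)$ is $H$-invariant, then
$$\sum_{\xi\in\Irr(L|\Theta)}\wt(LP_\xi,\xi)\le\sum_{\theta\in\Theta}\wt(P_\theta,\theta).$$
\end{pro}

\begin{proof}
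We may assume that $\Theta$ is an $H$-orbit. Consider the action of $H/V$ on the set of $V$-orbits in $\Theta$. Let $\Theta_1$ be a well placed $V$-orbit, with stabilizers $L_1$ in $L$ and $P_1$ in $P$. Induction is a $P_1$-equivariant bijection $\Irr(L_1|\Theta_1)\to\Irr(L|\Theta_1)$. By Glauberman's lemma and Lemma \ref{weights}(iii), it preserves the summands on the left. So the left side is $|P:P_1|$ times the left side for $(L_1,P_1,\Theta_1)$, and the right side is at least $|P:P_1|$ times the corresponding right side. Hence we may assume that $\Theta$ is a single $V$-orbit.

Let $M=\Irr(V|\Theta)$ and $A=\Irr(V/N)$. For $\mu\in M$, we have $(\mu_N)^V=\sum_{\lambda\in A}\mu\lambda$. So $A$ acts transitively on $M$ by multiplication, and the common stabilizer $A_0$ of the points of $M$ has order $[\mu_N,\mu_N]$. Note that $A_0$ is $H$-invariant, and let $P$ act diagonally on $M\times A_0$. By parts (ii) and (i) of Lemma \ref{weights},
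$$\sum_{\theta\in\Theta}\wt(P_\theta,\theta)=\sum_{(\mu,\lambda)\in M\times A_0}|P:P_\mu|\wt(P_\mu,\mu)\ge\sum_{(\mu,\lambda)\in M\times A_0}|P:P_{(\mu,\lambda)}|\wt(P_{(\mu,\lambda)},\mu).$$
Therefore it is enough to prove, for each $Q$ with $V\le Q\le P$, that
\begin{equation}\label{perQ}
\sum_{\xi\in\Irr(L|M),\ P_\xi=Q}\wt(LQ,\xi)\ \le\ |P:Q|\sum_{(\mu,\lambda)\in M\times A_0,\ P_{(\mu,\lambda)}=Q}\wt(Q,\mu).
\end{equation}

Write $K=C/V=\cent{L/V}Q$ and $X=\norm PQ/Q$. Let $A_1$ be the subgroup of those characters in $A$ that extend to $Q$. Since $C$ normalizes $Q$, the group $KX$ acts on $A_1$.

We claim that $K$ is faithful on $A_1$. A complement to $V/N$ in $C/N$ is isomorphic to $K$, and it acts faithfully on the $p$-group $Q/N$. By coprime action, it is faithful on $Q/NQ'$. It centralizes $Q/V$, so it is faithful on $VQ'/NQ'$. The dual of this group is $A_1$, and the claim follows. By coprime action again, $K$ is faithful on the $\FF_p[KX]$-module
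$$W=A_1A_0/A_0\ \oplus\ (A_1\cap A_0).$$

For each integer $y\ge0$, let $M_y=\{\mu\in M^Q\mid\wt(Q,\mu)=y\}$. This set is invariant under $KX$. It is also invariant under multiplication by $A_1$, because multiplication by a linear character of $Q$ preserves degrees. Hence $W\rtimes KX$ acts on $\Omega_y=M_y\times(A_1\cap A_0)$, and $W$ acts freely. The map $\mu\mapsto(\mu,1)$ embeds $M_y$ in $\Omega_y$. So Theorem B and Lemma \ref{formal}(ii) give
$$\reg_X(I_K(M_y))\le\reg_X(I_K(\Omega_y))\le|P:Q|\reg_X(\Omega_y).$$

By Lemma \ref{embed} and (\ref{fix}), the characters $\xi\in\Irr(L|M)$ with $P_\xi=Q$ inject into the set of $X$-regular points of $I_K(M^Q)$. By Lemma \ref{weights}(iii), those with $\wt(LQ,\xi)=y$ are mapped into $I_K(M_y)$. On the other hand, an $X$-regular point of $\Omega_y$ is a pair $(\mu,\lambda)\in M\times A_0$ with $P_{(\mu,\lambda)}=Q$ and $\wt(Q,\mu)=y$. Multiplying the last inequality by $y$ and summing over $y$, we obtain (\ref{perQ}).
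\end{proof}

We can now prove a version of Theorem A relative to an arbitrary normal subgroup.

\begin{thm}\label{main}
Let $N\nor G$, where $G/N$ is $p$-solvable and $\oh{p'}{G/N}=1$. Let $P/N$ be a Sylow $p$-subgroup of $G/N$, and let $\Theta\subseteq\Irr(N)$ be $G$-invariant. Then, for every integer $d$,
$$|\{\chi\in\Irr(G|\Theta)\mid d(\chi)\ge d\}|\le\sum_{\theta\in\Theta}\wt(P_\theta,\theta).$$
\end{thm}

\begin{proof}
We use induction on $|G:N|$. If $G=N$, then equality holds. Otherwise, let $V/N$ be a minimal normal subgroup of $G/N$. It is an elementary abelian $p$-group. Let $L/V=\oh{p'}{G/V}$. The centralizer of $V/N$ in $L/N$ is the direct product of $V/N$ and a normal $p'$-subgroup of $G/N$. So $L/V$ is faithful on $V/N$. Since $\oh{p'}{G/L}=1$, induction applied to $L$ and $\Irr(L|\Theta)$ gives
$$|\{\chi\in\Irr(G|\Theta)\mid d(\chi)\ge d\}|\le\sum_{\xi\in\Irr(L|\Theta)}\wt(LP_\xi,\xi).$$
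Now apply Proposition \ref{step} to $(LP,L,P,V)$.
\end{proof}

Theorem A is the case in which $N$ is a $p'$-group.

\begin{cor}
If $B$ is a $p$-block of a $p$-solvable group $G$ with defect group $D$, then $\sum_{h\le n}k_h(B)\le\sum_{h\le n}p^{2h}k_h(D)$ for all $n\ge0$.
\end{cor}

\begin{proof}
Let $N=\oh{p'}G$, and let $\theta\in\Irr(N)$ lie under a character of $B$. The Fong--Reynolds correspondence (Theorem 9.14 of \cite{N1}) preserves heights and defect groups. So, by induction on $|G|$, we may assume that $\theta$ is $G$-invariant. Then $\Irr(B)=\Irr(G|\theta)$ and $D$ is a Sylow $p$-subgroup of $G$, by Theorem 10.20 of \cite{N1}. Define $d$ by $p^d=|D|/p^n$. A character of $B$ has height at most $n$ if and only if it has defect at least $d$. By Theorem \ref{main}, there are at most $\wt(ND,\theta)$ such characters. Since $\theta$ extends to $ND$, Gallagher's theorem gives
$$\wt(ND,\theta)=\sum_{\alpha\in\Irr(D),\ \alpha(1)\le p^n}\alpha(1)^2 ,$$
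as required.
\end{proof}

By partial summation, Theorem A implies that
$$\sum_hf(h)k_h(B)\le\sum_hf(h)p^{2h}k_h(D)$$
for every non-negative, non-increasing function $f$. For instance, every block of a $p$-solvable group satisfies $\sum_hp^{-2h}k_h(B)\le k(D)$, where $k(D)$ is the number of conjugacy classes of $D$. Our argument uses the alternation of $p$-sections and $p'$-sections in an essential way, and it does not decide Eaton's conjecture for arbitrary finite groups.

\end{document}
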